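# Entire functions, an obstacle problem and sharp minimax estimation of the $\ell_1$ norm of normal means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax risk for estimating $\frac1n\sum|\theta_i|$ from $Y\sim N(\theta,I_n)$ is determined, with its exact constant, for every size of the bound $M=M_n\in(0,\infty]$ on the means. With no bound, the risk is asymptotic to $\beta_*^2/\log n$, where $\beta_*$ is the Bernstein constant. For $M\ge n^{-o(1)}$ it is asymptotic to $\beta_*^2/\{\kappa(M/\sqrt{\log n})^2\log n\}$, where $\kappa$ is a normal derivative of the solution of a planar obstacle problem. A single estimator attains this risk throughout that range without knowing $M$. For polynomially small $M$ the constant changes in steps, and the transitions are identified as well.

## 1. Introduction

When a functional is not differentiable, its minimax risk is often dominated by bias, and finding the risk becomes a problem in approximation theory. This connection was developed by Lepski, Nemirovski and Spokoiny (1999) for the $L_r$ norm of a regression function. It has since produced many optimal rates of convergence, but few exact constants.

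A basic example is the estimation of
$$T(\theta)=\frac1n\sum_{i=1}^n|\theta_i|$$
from independent observations $y_i\sim N(\theta_i,1)$. For $0<M\le\infty$ let $\Theta_n(M)=\{\theta\in\mathbb R^n:\max_i|\theta_i|\le M\}$ and
$$R_n(M)=\inf_{\hat T}\sup_{\theta\in\Theta_n(M)}E_\theta(\hat T-T(\theta))^2 .$$
Let $\delta_k$ be the error of best uniform approximation of $|x|$ on $[-1,1]$ by polynomials of degree at most $k$, and let $\beta_*=\lim k\delta_k\approx0.28017$. Cai and Low (2011) proved that
$$R_n(M)\sim\beta_*^2M^2\Big(\frac{\log\log n}{\log n}\Big)^2\quad\text{for fixed }M,\qquad R_n(\infty)\asymp\frac1{\log n}.$$
In the unbounded case their lower bound has constant $4\beta_*^2/(9e^2)$, and the constant in their upper bound is unspecified.

Later work extended these rates. Collier, Comminges and Tsybakov (2020) treated sparse means and other powers, and Han, Jiao and Mukherjee (2020) treated the white noise model. The results of Collier and Comminges (2019) give the order of $R_n(M)$ for $1\le M\le\sqrt{\log n}$. Polyanskiy and Wu (2019) characterized the risk for general separable functionals by a chi-square modulus of continuity. All of these results hold up to constant factors. To our knowledge, the exact constant has been available only for fixed $M$.

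This paper finds the constant for all $M$. The answer involves the following function. Let $d(z)$ be the distance from $z\in\mathbb C$ to $[-1,1]$. For $0<c<\infty$, let $\mathcal S_c$ be the class of subharmonic functions $v$ on $\mathbb C$ such that
$$v\le0\ \text{ on }[-1,1],\qquad v\le\tfrac12(1+c^2d^2)\ \text{ on }\mathbb C .$$
Define
$$u_c(z)=\sup_{v\in\mathcal S_c}v(z),\qquad \kappa(c)=\lim_{t\downarrow0}\frac{u_c(it)}{ct},\qquad\kappa(\infty)=1.\tag{1}$$

**Theorem 1.** *Let $M=M_n\in(0,\infty]$ and let $n\to\infty$.*

*(i) With no constraint on the means,*
$$R_n(\infty)=\frac{\beta_*^2}{\log n}(1+o(1)).$$

*(ii) More generally, if $\liminf\log M/\log n\ge0$, then*
$$R_n(M)=\Delta_n(M)^2(1+o(1)),\qquad \Delta_n(M):=\frac{\beta_*}{\kappa(M/\sqrt{\log n})\sqrt{\log n}} .$$

*(iii) If $nM^{4k-4}\to\infty$ and $nM^{4k}/(2k)!\to\lambda^2<\infty$ for an integer $k\ge1$ and some $\lambda\ge0$, then*
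$$R_n(M)=\rho_k(\lambda)M^2(1+o(1)).$$
*Here $\rho_k$ is defined in (19) and satisfies $\delta_{2k}^2\le\rho_k(\lambda)\le\rho_k(0)=\delta_{2k-2}^2$.*

Every sequence $M_n$ has a subsequence of type (ii) or (iii), so no range is left out. When $M=o(\sqrt{\log n})$, Proposition 1 below reduces (ii) to
$$R_n(M)\sim\beta_*^2M^2\Big(\frac{\log(M^{-2}\log n)}{\log n}\Big)^2,$$
which contains the result of Cai and Low. The same proposition shows that $R_n(M)/R_n(\infty)\to1$ if and only if $M/\sqrt{\log n}\to\infty$. We also prove that the risk in (ii) can be attained without knowledge of $M$.

The main idea is to replace polynomials of a given degree by entire functions of a given growth. Roughly, $f(\theta)$ has an unbiased estimator with variance below $n$ on $[-M,M]$ when $|f(z)|$ stays below $\sqrt n\exp\{\operatorname{dist}(z,[-M,M])^2/2\}$. The function $\kappa$ measures how fast such an $f$ can oscillate near the origin while remaining bounded on $[-M,M]$.

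Section 2 studies the extremal problem (1), and Section 3 derives the lower bound. Matching estimators are given in Section 4 for bounded means and in Section 5 for unbounded means. Section 6 treats an unknown bound and Section 7 a polynomially small one. Section 8 discusses related work. The technical results are proved in Section 9.

## 2. The extremal problem

Let $g$ be the Green function of $\mathbb C\setminus[-1,1]$ with pole at infinity, extended by zero to $[-1,1]$. Thus $g(\cosh(t+is))=t$ for $t\ge0$ and real $s$. The first lemma describes $u_c$ uniformly for bounded $c$.

**Lemma 1.** *The function $u_c$ belongs to $\mathcal S_c$, satisfies $u_c(\bar z)=u_c(z)$, and the limit in (1) exists. Fix $c_0\ge1$. For $0<c\le c_0$ put $\Lambda=c\kappa(c)$ and $t_c=2+\log^+(1/c)$.*

*(a) For a constant $C$ depending only on $c_0$, we have $C^{-1}\le\Lambda t_c\le C$ and*
$$u_c\ge C^{-1}\Lambda g\ \text{ on }\mathbb C,\qquad u_c\le C\Lambda g\ \text{ on }\{d\le1\}.\tag{2}$$

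*(b) For each $\varepsilon>0$ there is $r\in(0,1)$, depending only on $\varepsilon$ and $c_0$, such that*
$$u_c(z)\le(1+\varepsilon)\Lambda|\operatorname{Im}z|\qquad\text{if }|z|\le r,\tag{3}$$
$$u_c(z)\ge(1-\varepsilon)\Lambda|\operatorname{Im}z|\qquad\text{if }|\operatorname{Im}z|\le r,\tag{4}$$
$$u_c(z+\zeta)\le(1+\varepsilon)u_c(z)+\varepsilon\Lambda\qquad\text{if }|\zeta|\le r.\tag{5}$$

**Proposition 1.** *For $0<c<c'<\infty$, we have $\kappa(c')\le\kappa(c)\le(c'/c)\kappa(c')$. Moreover,*
$$1<\kappa(c)\le1+\frac2{\sinh\pi c},\qquad\text{and}\qquad\kappa(c)\sim\frac1{c\log(1/c^2)}\quad\text{as }c\to0 .$$

The following notation is used throughout. Write $L=\log n$ and $d_M(z)=\operatorname{dist}(z,[-M,M])$. Let $Z$ be a standard normal variable and $\phi$ its density. Fix $c_0\ge1$ and a sequence $\underline M_n\in(0,1]$ with $\log\underline M_n=o(L)$. Most of the work concerns the range
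$$\underline M_n\le M\le c_0\sqrt L.\tag{6}$$
For such $M$ put
$$c=M/\sqrt L,\qquad V=Lu_c,\qquad K=Lc\kappa(c).$$
Then $\Delta_n(M)=\beta_*M/K$, so $K$ plays the role of a polynomial degree. Inequalities (2)–(5) hold with $(V,K)$ in place of $(u_c,\Lambda)$. By Lemma 1, uniformly in the range (6),
$$V\le\tfrac12(L+M^2d^2),\qquad K\to\infty,\qquad K\le CL,\qquad\Delta_n(M)\ge n^{-o(1)}.\tag{7}$$
Constants $C$ may depend on $c_0$ and on other fixed parameters, but not on $n$, $M$ or $\theta$.

## 3. Lower bound for estimating the $\ell_1$ norm

### 3.1. Best approximation of the absolute value by entire functions

We use the following theorem of Bernstein (1938); see Revers (2018, Section 1) for the statement and its history:
$$\beta_*=\min\Big\{\sup_{x\in\mathbb R}\big|F(x)-|x|\big|:\ F\text{ entire of exponential type at most }1\Big\}.\tag{8}$$
Let $B$ be a minimizer. Replacing it by $(B(z)+\overline{B(\bar z)})/2$, we may take it real on $\mathbb R$.

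A function of exponential type at most 1 in the upper or lower half-plane that is bounded by 2 on $\mathbb R$ is bounded by $2e^{|\operatorname{Im}z|}$ (Boas, 1954, Theorem 6.2.4). Applied to $(B(z)-|x_0|)/(z-x_0\pm i)$, this gives
$$\big|B(z)-|x_0|\big|\le2(1+|z-x_0|)e^{|\operatorname{Im}z|},\qquad z\in\mathbb C,\ x_0\in\mathbb R.\tag{9}$$

The lower bound needs a local form of (8).

**Lemma 2.** *Fix $r>0$ and let $\tau_n\to\infty$. If $F_n$ are entire and $|F_n(z)|\le2e^{\tau_n|\operatorname{Im}z|}$ for $|z|\le r$, then*
$$\liminf_{n\to\infty}\ \tau_n\max_{-r\le x\le r}\big|F_n(x)-|x|\big|\ge\beta_*.$$

### 3.2. Minimax lower bound

Suppose that the means of $T$ under two priors on $\Theta_n(M)$ differ by $D$, and that $T$ has variance $v_0^2$ under the first. Let $I^2=\int(f_1-f_0)^2/f_0$, where $f_0$ and $f_1$ are the two marginal densities of the data. Corollary 1 of Cai and Low (2011) states that
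$$R_n(M)\ge\frac{(D-v_0I)^2}{(I+2)^2}\qquad\text{if }D>v_0I.\tag{10}$$
We obtain the priors by convex separation.

**Theorem 2.** *If $\liminf\log M/\log n\ge0$, then $R_n(M)\ge\Delta_n(M)^2(1+o(1))$.*

*Proof.* First assume (6). Let $\mu_*$ be uniform on $\ell=\lceil2M\rceil+1$ equally spaced points $x_j$ from $-M$ to $M$, and put $q=\mu_**\phi$. Let $\mathcal F$ be the convex set of functions
$$f(z)=a+\int\psi(y)\phi(y-z)\,dy,\qquad a\in\mathbb R,\quad\psi\text{ real},\quad\int\psi^2q\le M^2nL .$$
We have $q\ge\phi(\cdot-x_j)/\ell$ for each $j$, and the spacing of the $x_j$ is at most 1. For $z=x+it$, the Cauchy–Schwarz inequality therefore gives
$$\Big(\int|\psi(y)\phi(y-z)|\,dy\Big)^2\le M^2nL\,\ell\,e^{t^2}\min_je^{(x-x_j)^2}\le2M^2nL\,\ell\,e^{d_M(z)^2}.\tag{11}$$
In particular, every $f\in\mathcal F$ is entire.

Let $e_n\le M/2$ be the distance from $|x|$ to $\mathcal F$ in $C[-M,M]$. Choose $f\in\mathcal F$ within $e_n+M/n$ of $|x|$, and set $F(z)=f(Mz)/M$. Then $|F|\le2$ on $[-1,1]$. Using (11) at $z=0$ to bound $a$, we get
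$$|F(z)|\le3\sqrt{2nL\ell}\;e^{M^2d(z)^2/2}.$$
Fix $\varepsilon>0$. Since $\ell=O(\sqrt L)$, the function $\log|F/2|/\{(1+\varepsilon)L\}$ belongs to $\mathcal S_c$ for large $n$. Hence, by (3),
$$|F(z)|\le2e^{(1+\varepsilon)V(z)}\le2e^{(1+\varepsilon)^2K|\operatorname{Im}z|},\qquad|z|\le r.$$
Lemma 2 yields $\liminf(1+\varepsilon)^2K(e_n/M+1/n)\ge\beta_*$. As $\varepsilon$ is arbitrary,
$$e_n\ge\Delta_n(M)(1+o(1)).$$

The open ball of radius $e_n$ about $|x|$ is disjoint from $\mathcal F$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu$ on $[-M,M]$, of total variation 1, such that
$$\int f\,d\nu\le\int|x|\,d\nu-e_n\qquad\text{for all }f\in\mathcal F.$$
Varying $a$ shows that $\nu$ has total mass zero, so $2\nu_+$ and $2\nu_-$ are probability measures. Taking $f=0$, and then optimizing over $\psi$, gives
$$\int|x|\,d\nu\ge e_n,\qquad\int\frac{(\nu*\phi)^2}{q}\le\frac1{nL}.$$

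Put $\gamma=L^{-1/2}$ and
$$\mu_0=2(1-\gamma)\nu_-+\gamma\mu_*,\qquad\mu_1=2(1-\gamma)\nu_++\gamma\mu_*.$$
Since $\mu_0*\phi\ge\gamma q$, the product priors $\mu_0^n$ and $\mu_1^n$ satisfy
$$I^2\le\Big(1+\frac4{n\sqrt L}\Big)^n-1\to0,\qquad D\ge2(1-\gamma)e_n,\qquad v_0\le\frac M{\sqrt n}.$$
The assertion now follows from (10) and (7).

If $M/\sqrt L\to\infty$, use $R_n(M)\ge R_n(c_0\sqrt L)$ and let $c_0\to\infty$, noting that $\kappa(c_0)\to1$. With $\underline M_n=\min(M_n,1)$, the general case reduces to these two along subsequences. ∎

## 4. Optimal estimation for bounded means

### 4.1. Approximation by entire functions

The next result shows that the approximation error found in the lower bound can be achieved. The approximants are one-sided on the whole real line, a property needed in Section 6.

**Proposition 2.** *Fix $0<\eta<1/7$. For all large $n$ and all $M$ in the range (6), there are entire functions $f_-$ and $f_+$, real on $\mathbb R$, such that*
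$$f_-(x)\le|x|\le f_+(x)\ \text{ on }\mathbb R,\qquad f_+-f_-\le\frac{2\Delta_n(M)}{1-6\eta}\ \text{ on }[-M,M],\tag{12}$$
$$|f_\pm(z)|\le\exp\{(1-\eta)(L+d_M(z)^2)/2\}\ \text{ on }\mathbb C.\tag{13}$$

### 4.2. The estimator and its optimality

Let $f$ be entire and real on $\mathbb R$, with $f(z)=O(e^{b|z|^2/2})$ for some $b<1$. Define the real function
$$\tilde f(y)=Ef(y+iZ).$$
For $f(z)=z^k$ this is the Hermite polynomial $H_k$. If $Z'$ is an independent copy of $Z$, then $Z'+iZ$ is rotation invariant, and the mean value property gives
$$E\tilde f(\theta+Z')=f(\theta),\qquad\theta\in\mathbb R.\tag{14}$$

**Lemma 3.** *If $f$ satisfies the bound (13), then for real $y$,*
$$\tilde f(y)^2\le\eta^{-1}n^{1-\eta}\exp\{(1-\eta/2)d_M(y)^2/2\}.$$

**Theorem 3.** *In the range (6), the estimator $\hat T=\frac1{2n}\sum_i\{\tilde f_-(y_i)+\tilde f_+(y_i)\}$ satisfies, for large $n$,*
$$\sup_{\theta\in\Theta_n(M)}E_\theta(\hat T-T(\theta))^2\le\frac{\Delta_n(M)^2}{(1-6\eta)^2}+Cn^{-\eta}.$$
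*Consequently, $R_n(M)\le\Delta_n(M)^2(1+o(1))$ in this range.*

*Proof.* By (12) and (14), the bias is at most $\Delta_n(M)/(1-6\eta)$ in absolute value. If $|\theta_i|\le M$, then $d_M(y_i)\le|y_i-\theta_i|$, so Lemma 3 gives $E\tilde f_\pm(y_i)^2\le Cn^{1-\eta}$. The variance of $\hat T$ is thus at most $Cn^{-\eta}$, which is $o(\Delta_n(M)^2)$ by (7). The last assertion follows because $\eta$ is arbitrary. ∎

## 5. Optimal estimation for unbounded means

Here the function $B$ can be used directly, with no sample splitting or preliminary test. For $\sigma\ge1$ let
$$B_\sigma(z)=\frac{B(\sigma z)}\sigma,\qquad\hat T_\sigma=\frac1n\sum_{i=1}^n\tilde B_\sigma(y_i).$$

**Theorem 4.** *For an absolute constant $C$ and all $\theta\in\mathbb R^n$,*
$$|E_\theta\hat T_\sigma-T(\theta)|\le\frac{\beta_*}\sigma,\qquad\operatorname{Var}_\theta\hat T_\sigma\le\frac{C\sigma^2e^{\sigma^2}}n.$$
*In particular, for large $n$ the choice $\sigma^2=\log n-3\log\log n$ gives*
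$$R_n(\infty)\le\frac{\beta_*^2}{\log n-3\log\log n}+\frac C{\log^2n}.$$

*Proof.* The bias bound follows from (8) and (14). By (9) with $x_0=\sigma y$,
$$\big|\tilde B_\sigma(y)-|y|\big|\le\frac2\sigma E\big\{(1+\sigma|Z|)e^{\sigma|Z|}\big\}\le C\sigma e^{\sigma^2/2}.$$
Since $\operatorname{Var}|y_i|\le1$, the variance bound follows. ∎

Theorem 4 also gives the upper bound whenever $M/\sqrt L\to\infty$, since $\kappa(c)\to1$ as $c\to\infty$. By passing to subsequences, Theorems 2–4 prove parts (i) and (ii) of Theorem 1.

## 6. Estimation with an unknown bound

Not knowing $M$ has no asymptotic cost, even in the constant. The adaptive estimator is the midpoint of a confidence interval that is valid over all of $\mathbb R^n$.

**Theorem 5.** *Let $\underline M_n\in(0,1]$ with $\log\underline M_n=o(\log n)$. There are $\varepsilon_n\to0$ and random intervals $J_n$, with midpoints $\hat T^*$, that depend only on the data and on $\underline M_n$ and have the following property. For all large $n$, all $M\in[\underline M_n,\infty]$ and all $\theta\in\Theta_n(M)$,*
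$$P_\theta\{T(\theta)\in J_n,\ |J_n|\le2(1+\varepsilon_n)\Delta_n(M)\}\ge1-\varepsilon_n,$$
$$E_\theta(\hat T^*-T(\theta))^2\le(1+\varepsilon_n)\Delta_n(M)^2 .$$

For each $M$ in the range (6) we build an interval that remains valid when the means exceed $M$. Fix $\eta$ as in Proposition 2, and put
$$Q=n^{1-\eta/2},\qquad D_0=\sqrt{2\log Q},\qquad w=n^{-\eta/5},$$
$$W(y)=\min\{e^{d_M(y)^2/2},Q\},\qquad\psi_\pm(y)=\tilde f_\pm(y)\,1\{d_M(y)\le D_0\}.$$
The penalty $W$ controls the effect of the truncation.

**Lemma 4.** *For large $n$, if $X\sim N(\mu,1)$ and $|\mu|\le L$, then*
$$E\psi_-(X)-wEW(X)\le|\mu|\le E\psi_+(X)+wEW(X).\tag{15}$$
*If $|\mu|\le M$, then also*
$$|E\psi_\pm(X)-f_\pm(\mu)|\le wEW(X).\tag{16}$$

*Proof of Theorem 5.* Fix $\eta$ and $c_0$. For $M$ in the range (6) define
$$U_\pm=\frac1n\sum_{i=1}^n\{\psi_\pm(y_i)\pm2wW(y_i)\},\qquad J(M)=[U_-,U_+].$$
Let $\bar W=n^{-1}\sum_iEW(y_i)\ge1$. Lemma 3 gives $\psi_\pm^2\le Cn^{1-\eta}W\le Cw^2QW$, and clearly $W^2\le QW$. Thus $\operatorname{Var}U_\pm\le Cn^{-\eta/2}w^2\bar W$ for every $\theta$, and
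$$P_\theta(|U_\pm-EU_\pm|>w\bar W)\le Cn^{-\eta/2}.\tag{17}$$
By (15), whenever $\theta\in\Theta_n(L)$, the interval $J(M)$ covers $T(\theta)$ outside the events in (17).

If $\theta\in\Theta_n(M)$, then $\bar W\le E\min\{e^{Z^2/2},Q\}\le C\sqrt L$. Outside the same events, (12), (16) and (7) then give
$$|J(M)|\le\frac{2\Delta_n(M)}{1-6\eta}+8w\bar W\le\frac{2\Delta_n(M)}{1-7\eta}.\tag{18}$$

Let $J(\infty)$ have center $\hat T_\sigma$, with $\sigma^2=(1-\eta)L$, and half-length $(1+\eta)\beta_*/\sqrt L$. By Theorem 4 it misses $T(\theta)$ with probability at most $CL^2n^{-\eta}$, for every $\theta$.

Let $\mathcal G$ consist of the numbers $c_0\sqrt L(1+\eta)^{-j}$, $j=0,1,\dots$, that are at least $\underline M_n$. There are $O(L)$ of them. Set
$$J_n=J(\infty)\cap\bigcap_{M'\in\mathcal G}J(M')$$
if this set is nonempty and $\max_i|y_i|\le L/2$. Otherwise set $J_n=J(\infty)$.

The event $\max_i|y_i|\le L/2$ has probability $O(1/n)$ if $\theta\notin\Theta_n(L)$, and probability $1-O(1/n)$ if $\theta\in\Theta_n(c_0\sqrt L)$. For $M$ in the range (6), some $M'\in\mathcal G$ lies in $[M,(1+\eta)M]$, and Proposition 1 gives $\Delta_n(M')\le(1+\eta)\Delta_n(M)$. For $M>c_0\sqrt L$, we have $|J(\infty)|\le2(1+\eta)\kappa(c_0)\Delta_n(M)$.

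A union bound and (18) now show that, for large $n$, all $M\ge\underline M_n$ and all $\theta\in\Theta_n(M)$, with probability at least $1-n^{-\eta/3}$,
$$T(\theta)\in J_n\qquad\text{and}\qquad|J_n|\le\frac{2(1+\eta)\kappa(c_0)}{1-7\eta}\,\Delta_n(M).$$
Since $\hat T^*\in J(\infty)$, we always have $|\hat T^*-T(\theta)|\le|\hat T_\sigma-E\hat T_\sigma|+1$. The exceptional event therefore contributes $O(n^{-\eta/3})=o(\Delta_n(M)^2)$ to the risk. Letting $\eta=1/c_0$ tend to zero sufficiently slowly completes the proof. ∎

## 7. Estimation for polynomially small means

In part (iii) of Theorem 1, the data carry information about only finitely many moments of the values $\theta_i/M$. The even moments of order below $2k$ can be estimated consistently, and the moment of order $2k$ is seen through Gaussian noise.

Let $\mathcal M$ be the weakly compact set of symmetric probability measures on $[-1,1]$. For $\mu\in\mathcal M$ write $m_j(\mu)=\int x^jd\mu$, $T(\mu)=\int|x|\,d\mu$ and $\mathbf m(\mu)=(m_0,m_2,\dots,m_{2k-2})(\mu)$. Define
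$$\rho_k(\lambda)=\sup_{a\in\mathbf m(\mathcal M)}\ \inf_\xi\ \sup_{\mu:\,\mathbf m(\mu)=a}E\{\xi(\lambda m_{2k}(\mu)+Z)-T(\mu)\}^2,\tag{19}$$
where $\xi$ ranges over measurable maps from $\mathbb R$ to $[0,1]$.

If $G$ is the even best approximation to $|x|$ of degree $2k-2$, then $\int G\,d\mu$ depends only on $a$. Using it as a constant rule, truncated to $[0,1]$, shows that $\rho_k(\lambda)\le\delta_{2k-2}^2$.

Conversely, for each even $j>0$, Lemma 1 of Cai and Low (2011) gives two members of $\mathcal M$ with equal moments up to order $j$ whose values of $T$ differ by $2\delta_j$. For $j=0$, the point mass at zero and the uniform law on $\{-1,1\}$ have this property. Hence $\rho_k(\lambda)\ge\delta_{2k}^2$ and $\rho_k(0)=\delta_{2k-2}^2$. The convergence $R_n(M)/M^2\to\rho_k(\lambda)$ is proved in Section 9.3.

## 8. Discussions

The strategy of estimating an approximation to $|x|$ without bias comes from Lepski, Nemirovski and Spokoiny (1999), who used Fourier series, and from Cai and Low (2011), who used best polynomial approximation. The estimator of Section 5 is a nonperiodic analogue of the Fourier construction. Cai and Low observed that Fourier series are suboptimal for fixed $M$. Theorem 4 shows that, in the unbounded case, band-limited approximation is exactly optimal.

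The separation argument in Theorem 2 is a form of the duality of Polyanskiy and Wu (2019). No constant is lost here because the reference measure $\mu_*$ receives vanishing weight, and logarithmic factors in the variance do not affect the leading term.

That the Bernstein constant should be divided by a normal derivative is familiar from the results of Vasiliev and Totik on polynomial approximation on compact sets; see Totik (2006) and Andrievskii (2017). In the present problem $u_c$ takes the place of the Green function. The proof of Proposition 2 uses Hörmander's $L^2$ estimate and the Bergman kernel approximation of subharmonic functions due to Demailly (1992). Adaptation by intersecting confidence intervals is a version of Lepski's method, as in Goldenshluger and Nemirovski (1997).

We have no closed form for $\kappa(c)$ at finite $c$, although (20) below gives explicit bounds on both sides. The estimators of Sections 4 and 6 are defined through solutions of $\bar\partial$ equations, and their computation is not addressed. Theorem 5 does not cover the range of Section 7, and sharp constants under sparsity are not considered.

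## 9. Proofs

### 9.1. Proofs of the technical lemmas and Proposition 1

*Proof of Lemma 1.* Write $z=\cosh(t+is)$ with $t=g(z)$. Then $2\cosh t=|z-1|+|z+1|\le2+2d(z)$ and $|z-\cos s|\le\sinh t$. Therefore
$$\cosh g-1\le d\le\sinh g .$$
Define
$$a(c)=\inf_{t>0}\frac{1+c^2(\cosh t-1)^2}{2t},\qquad b(c,t)=\frac{1+c^2\sinh^2t}{2t}.$$
Then $a(c)g\in\mathcal S_c$. By the maximum principle in $\{0<g<t\}$, every $v\in\mathcal S_c$ satisfies $v\le b(c,t)g$ on $\{g\le t\}$.

The upper semicontinuous regularization of the supremum of a locally bounded above family of subharmonic functions is subharmonic (Ransford, 1995, Theorem 3.4.2). By the last bound, the regularization of $u_c$ belongs to $\mathcal S_c$, so it equals $u_c$. The class $\mathcal S_c$, and hence $u_c$, is invariant under reflection in both axes.

We have $c(\cosh t_c-1)\ge1$, and $(\cosh t-1)^2/t$ is increasing. Thus $a(c)\ge1/(2t_c)$. Also $c\sinh t_c\le4c_0$, so $b(c,t_c)\le C/t_c$. Consequently $u_c\ge g/(2t_c)$ everywhere, and $u_c\le Cg/t_c$ on $\{d\le1\}\subset\{g\le2\}$.

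In particular, $u_c\le1/2$ on $\{g<t_0\}$ for some $t_0>0$ depending only on $c_0$. The Poisson modification of $u_c$ in any closed disc contained in $\{0<g<t_0\}$ thus belongs to $\mathcal S_c$. It dominates $u_c$, so it equals $u_c$. Hence $u_c$ is harmonic in the ring $\{0<g<t_0\}$.

Choose $r_0\in(0,1)$ such that $g<t_0$ on $\{|z|\le r_0\}$. By Schwarz reflection,
$$u_c(\varrho e^{is})=\sum_{j\ge1}a_j\varrho^j\sin js,\qquad\varrho<r_0,\quad0\le s\le\pi .$$
So the limit in (1) exists, and $a_1=\Lambda$. Since $g(it)\sim t$ as $t\downarrow0$,
$$a(c)\le c\kappa(c)\le\inf_{t>0}b(c,t).\tag{20}$$
This proves (a).

Positivity of $u_c$ and the inequality $|\sin js|\le j\sin s$ give $|a_j|\le ja_1r_0^{1-j}$. Therefore, for $|z|<r_0$,
$$\big|u_c(z)-\Lambda|\operatorname{Im}z|\big|\le\Lambda|\operatorname{Im}z|\sum_{j\ge2}j^2(|z|/r_0)^{j-1}.$$
This proves (3), and it proves (4) on the imaginary axis.

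To obtain (4) in general, it suffices to show that $u_c(x+it)\ge u_c(it)$ for $x>0$. We use polarization. Let $z'=x-\bar z$ be the reflection of $z$ in the line $\operatorname{Re}z=x/2$. Define $v(z)=\max\{u_c(z),u_c(z')\}$ to the right of this line and $v=u_c$ elsewhere. The function $v$ is upper semicontinuous, and it is subharmonic off the line. It satisfies the submean inequality on the line because $v\ge u_c$, with equality there. To the right of the line we have $d(z')\le d(z)$. Hence $v\in\mathcal S_c$, so $v\le u_c$, and evaluating at $x+it$ gives the claim.

For (5), choose $r$ so small that $(1+c_0r)^2\le1+\varepsilon$ and, using (2), that $u_c\le\varepsilon\Lambda$ on $\{d\le r\}$. Then $1+c^2(d+r)^2\le(1+\varepsilon)(1+c^2d^2)$. It follows that $\{u_c(\cdot+\zeta)-\varepsilon\Lambda\}/(1+\varepsilon)$ belongs to $\mathcal S_c$, so it is at most $u_c$. ∎

*Proof of Proposition 1.* For $c<c'$ we have $\mathcal S_c\subset\mathcal S_{c'}$, and $z\mapsto u_{c'}(cz/c')$ belongs to $\mathcal S_c$. These two facts give the first assertion. The behavior as $c\to0$ follows from (20), using $a(c)\ge1/(2t_c)$ and the choice $t=\log(1/c)-\log\log(1/c)$.

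Write $z=x+it$. The convex function equal to $c|t|$ for $|t|\le1/c$, and to $(1+c^2t^2)/2$ otherwise, belongs to $\mathcal S_c$. Hence $\kappa(c)\ge1$. Suppose that $\kappa(c)=1$. Then $u_c-ct$ is nonnegative and harmonic in a small upper half-disc, and its first sine coefficient is zero. The coefficient bound used above forces it to vanish there. By unique continuation $u_c=ct$ throughout the connected ring $\{0<g<t_0\}$, which contradicts $u_c\ge0$.

Finally, consider the rectangle $|x|\le1$, $0\le t\le1/c$. The function $u_c-ct$ is at most 0 on its horizontal sides and at most $1/2$ on its vertical sides. The maximum principle gives
$$u_c(it)-ct\le\frac2\pi\sum_{j\text{ odd}}\frac{\sin(j\pi ct)}{j\cosh(j\pi c)}.$$
Thus $\kappa(c)-1\le4\sum_{j\text{ odd}}e^{-j\pi c}=2/\sinh\pi c$. ∎

*Proof of Lemma 2.* Let $\epsilon_n$ be the maximum in the statement. We may assume that $\tau_n\epsilon_n\to b<\infty$. In the upper half-disc of radius $r$ consider
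$$\frac{F_n(z)e^{i\tau_nz}}{z+i/\tau_n}.$$
Its modulus is at most $2/r$ on the arc and at most $1+\tau_n\epsilon_n$ on the diameter, so it is uniformly bounded. The lower half-disc is treated in the same way. Hence $G_n(z)=\tau_nF_n(z/\tau_n)$ satisfies
$$|G_n(z)|\le C(1+|z|)e^{|\operatorname{Im}z|},\qquad|z|\le r\tau_n.$$
By Montel's theorem, a subsequence converges locally uniformly to an entire function of exponential type at most 1. The limit is within $b$ of $|x|$ on $\mathbb R$, so $b\ge\beta_*$ by (8). ∎

*Proof of Lemma 3.* We have
$$\tilde f(y)=\frac1{i\sqrt{2\pi}}\int_{\operatorname{Re}z=y}f(z)e^{(z-y)^2/2}\,dz .$$
Since $d_M(x+it)^2=d_M(x)^2+t^2$, the integrand is $O(e^{-\eta t^2/2})$ in vertical strips. The contour can thus be moved to any line $\operatorname{Re}z=x$, which gives
$$\tilde f(y)^2\le\eta^{-1}n^{1-\eta}\exp\{(1-\eta)d_M(x)^2+(x-y)^2\}.$$
Take $x$ halfway between $y$ and its nearest point in $[-M,M]$. ∎

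*Proof of Lemma 4.* Lemma 3 gives the even bound $|\tilde f_\pm(y)|\le Ae^{d_M(y)^2/4}$, where $A=\eta^{-1/2}n^{(1-\eta)/2}$. We treat $\mu\ge0$; the other case is symmetric.

Put $t=\mu-M$ and $G(s)=e^{s^2/4}\phi(s-t)$. This function is proportional to $e^{-(s-2t)^2/4}$. Its integral over the half-line that starts at $D_0$ and points away from $2t$ is therefore at most $\sqrt\pi\,G(D_0)$. Also $G(D_0)=\sqrt Q\,\phi(D_0-t)$, and
$$EW(X)\ge Q\,P(Z>D_0-t)\ge\frac{Q\,\phi(D_0-t)}{1+|D_0-t|}.$$
Since $|D_0-t|\le CL$, for large $n$ we obtain
$$2A\sqrt\pi\,G(D_0)\le CLn^{-\eta/4}EW(X)\le\tfrac12wEW(X).\tag{21}$$

If $2t\le D_0$, then
$$E|\tilde f_\pm(X)-\psi_\pm(X)|\le2A\int_{D_0}^\infty G,$$
where the factor 2 accounts for negative values of $X$. By (21) and (14), inequality (16) holds, and (15) follows from (12). This case includes $\mu\le M$.

If $2t>D_0$, then (21) gives
$$E|\psi_\pm(X)|\le2A\int_{-\infty}^{D_0}G\le\tfrac12wEW(X).$$
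Moreover, $EW(X)\ge\frac12\min\{e^{t^2/2},Q\}\ge\frac12Q^{1/4}$. Hence $\mu\le L\le\frac12wEW(X)$ for large $n$, and (15) follows. ∎

### 9.2. Proof of Proposition 2

We use the following case of Theorem 4.4.2 of Hörmander (1990). If $\varphi$ is subharmonic on $\mathbb C$ and $\int|v|^2e^{-\varphi}<\infty$, then the equation $\bar\partial h=v$ has a solution with
$$\int|h|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|v|^2e^{-\varphi}.\tag{22}$$
Here $\bar\partial=\partial/\partial\bar z$, and the integrals are with respect to area. For $0<\gamma\le1$ put
$$\|h\|_\gamma^2=\int|h|^2e^{-2\gamma V}(1+|z|^2)^{-3}.$$

For nonnegative functions $A_1$ and $A_2$, write $A_1\preceq A_2$ if, for every $\varepsilon>0$, the inequality $A_1\le A_2e^{\varepsilon(V+K)}$ holds on $\mathbb C$ for all large $n$, uniformly in the range (6). We have $1+|z|\le2e^{g(z)}$, $V\ge Kg/C$ and $K\to\infty$. Hence $C(1+|z|)^j\preceq1$ for all fixed $C$ and $j$.

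*Step 1: point evaluations.* Let $S_\gamma(z)=\sup\{|p(z)|^2:p\text{ entire},\ \|p\|_\gamma\le1\}$. We claim that
$$S_\gamma\preceq e^{2\gamma V}\preceq S_\gamma .\tag{23}$$
Given $\varepsilon$, take $r$ as in (5). On the disc $|z-z_0|\le r$, we then have $|V(z)-V(z_0)|\le\varepsilon(V(z_0)+K)$. The submean inequality for $|p|^2$ on this disc gives the first relation.

For the second, let $\omega_0$ be a smooth cutoff supported in the disc and equal to 1 on $|z-z_0|\le r/2$. Solve $\bar\partial h=\bar\partial\omega_0/(z-z_0)$ by (22), with $\varphi=2\gamma V$. Then $p=\omega_0-(z-z_0)h$ is entire and $p(z_0)=1$. Since $|z-z_0|^2\le(1+|z|^2)(1+|z_0|^2)$,
$$\|p\|_\gamma^2\le C_\varepsilon(1+|z_0|^2)\exp\{-2\gamma V(z_0)+2\varepsilon(V(z_0)+K)\}.$$
This proves (23).

*Step 2: approximation near $[-1,1]$.* Put $\alpha=1-3\eta$, $\tau=(1-5\eta)K$ and $B_\tau(z)=B(\tau z)/\tau$. Take $r$ as in Lemma 1(b) with $\varepsilon=\eta$. By (9) and (4),
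$$|B_\tau|\le Ce^{\tau|\operatorname{Im}z|}\le Ce^{(\alpha-\eta)V}\qquad\text{on }\{d\le r\}.$$
Let $\omega$ be a fixed smooth cutoff supported in $\{d\le r\}$ and equal to 1 on $\{d\le r/2\}$. By (2), $V\ge K/C$ on the support of $\bar\partial\omega$. Thus there is a constant $a>0$ such that, for large $n$,
$$\int|B_\tau\bar\partial\omega|^2e^{-2\alpha V}\le e^{-2aK}.$$
By (22), the equation $\bar\partial h=B_\tau\bar\partial\omega$ has a solution with $\|h\|_\alpha\le e^{-aK}$. The function $F=\omega B_\tau-h$ is entire, and $\|F\|_\alpha\le C$. So (23) gives
$$|F|\preceq e^{\alpha V}.\tag{24}$$

Using (2), choose a constant $r_1\in(0,r/4)$ such that $V\le aK/2$ on $\{d\le2r_1\}$. The function $h$ is holomorphic on this set, so the submean inequality yields $|h|\le Ce^{-aK/2}$ on $\{d\le r_1\}$. Consequently,
$$\big|F(x)-|x|\big|\le\epsilon_0:=\beta_*/\tau+Ce^{-aK/2}\qquad\text{for real }x\text{ with }d(x)\le r_1.\tag{25}$$
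Replacing $F$ by $(F(z)+\overline{F(\bar z)})/2$ makes it real on $\mathbb R$ and preserves (24) and (25).

*Step 3: a majorant on the rest of the line.* Put $\gamma=(1-2\eta)/2$. Let $(p_j)$ be an orthonormal basis of the Hilbert space of entire functions with $\|p\|_\gamma<\infty$. Then $\sum_j|p_j|^2=S_\gamma$, with locally uniform convergence. The function
$$\Gamma(z)=\sum_jp_j(z)\overline{p_j(\bar z)}$$
is entire and equals $S_\gamma\ge0$ on $\mathbb R$. By the Cauchy–Schwarz inequality and (23), $|\Gamma|\preceq e^{(1-2\eta)V}$.

By (2), there is a constant $a'>0$ with $\eta V\ge2a'K$ on $\{d\ge r_1\}$. On that set,
$$(1-2\eta)V-a'K\ge\alpha V+\eta V/4+a'K/2 .$$
It follows from (23) and (24) that, for large $n$,
$$e^{-a'K}\Gamma(x)\ge|F(x)|+|x|\qquad\text{for real }x\text{ with }d(x)\ge r_1.\tag{26}$$
On $[-1,1]$ we have $V=0$, so $e^{-a'K}\Gamma\le e^{-a'K/2}$ there for large $n$.

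*Step 4: conclusion.* Set
$$F_\pm=F\pm(\epsilon_0+e^{-a'K}\Gamma),\qquad f_\pm(z)=MF_\pm(z/M).$$
By (25) and (26), $F_-(x)\le|x|\le F_+(x)$ on $\mathbb R$. On $[-1,1]$, we have $F_+-F_-=2\beta_*/\tau+o(1/K)$. This proves (12).

Finally, $|F_\pm|\preceq e^{(1-2\eta)V}$. By (7), for each $\varepsilon>0$ and large $n$,
$$|f_\pm(z)|\le Me^{\varepsilon K}\exp\{(1-2\eta+\varepsilon)(L+d_M(z)^2)/2\}.$$
Since $K\le CL$ and $M\le c_0\sqrt L$, we may choose $\varepsilon\le\eta/2$ so that $Me^{\varepsilon K}\le n^{\eta/4}$ for large $n$. This gives (13). ∎

### 9.3. Proof of Theorem 1(iii)

The hypotheses imply that $M\to0$. Write $\rho=\rho_k(\lambda)$ and fix $\varepsilon>0$.

*Upper bound.* For each $a\in\mathbf m(\mathcal M)$, choose a rule $\xi_a$ whose maximum risk in (19) is below $\rho+\varepsilon$. It can be taken continuous, because approximation in $L^2(\phi)$ controls the risk uniformly over shifts in $[0,\lambda]$.

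The risk of $\xi_a$ is weakly continuous in $\mu$, and $\mathcal M$ is compact. The same bound therefore holds whenever $\mathbf m(\mu)$ lies in a suitable neighborhood of $a$. Cover $\mathbf m(\mathcal M)$ by finitely many such neighborhoods, and combine the corresponding rules by a continuous partition of unity. By convexity of the loss, this yields a bounded continuous function $\xi$ on $\mathbb R^k\times\mathbb R$ with
$$E\{\xi(\mathbf m(\mu),\lambda m_{2k}(\mu)+Z)-T(\mu)\}^2\le\rho+\varepsilon\qquad\text{for all }\mu\in\mathcal M.$$

Use the estimator $M\xi(\hat{\mathbf m},X)$, where
$$\hat m_{2j}=\frac1{nM^{2j}}\sum_iH_{2j}(y_i)\quad(0\le j<k),\qquad X=\frac1{\sqrt{n(2k)!}}\sum_iH_{2k}(y_i).$$
Consider any sequence of parameters $\theta\in\Theta_n(M)$. Along a subsequence, the symmetrized empirical law of the $\theta_i/M$ converges to some $\mu\in\mathcal M$, and then $T(\theta)/M\to T(\mu)$.

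Each $\hat m_{2j}$ is unbiased for the corresponding empirical moment and has variance $O(1/(nM^{4j}))\to0$. Thus $\hat{\mathbf m}\to\mathbf m(\mu)$ in probability. By Lyapunov's theorem, $X$ converges in law to $\lambda m_{2k}(\mu)+Z$. As $\xi$ is bounded and continuous, it follows that $\limsup R_n(M)/M^2\le\rho+\varepsilon$.

*Lower bound.* The rules in (19) form a weakly compact convex subset of $L^2(\phi)$, on which the risk is convex and weakly lower semicontinuous. By the minimax theorem, there are $\mu_1,\dots,\mu_N\in\mathcal M$ with a common value of $\mathbf m$, and prior weights $\pi_1,\dots,\pi_N$, whose Bayes risk in the Gaussian experiment of (19) is at least $\rho-\varepsilon$.

Draw $l$ with probability $\pi_l$, and then draw the $\theta_i/M$ independently from $\mu_l$. Since $E(T(\theta)/M-T(\mu_l))^2\le1/n$, it suffices to bound the Bayes risk for estimating $T(\mu_l)$. Given $l$, the observations are independent with density
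$$q_l(y)=\phi(y)\int e^{Mxy-M^2x^2/2}\,\mu_l(dx)\ge e^{-M^2/2}\phi(y).$$
The $\mu_l$ have equal moments below order $2k$. Put $h_l=\lambda\{m_{2k}(\mu_l)-m_{2k}(\mu_1)\}$. Taylor expansion in $M$ gives
$$\frac{q_l(y)}{q_1(y)}-1=\frac1{\sqrt n}\Big\{h_l\frac{H_{2k}(y)}{\sqrt{(2k)!}}+o(1)e^{C|y|}\Big\},$$
uniformly in $y$. The left side has mean zero under $q_1$. Expand the logarithm and apply the central limit theorem and the law of large numbers. Under $q_1^n$, the likelihood ratios $\mathcal L_l=\prod_iq_l(y_i)/q_1(y_i)$ then converge jointly in law to $\exp(h_lZ-h_l^2/2)$. These limits are the likelihood ratios of the Gaussian experiment in (19).

In both experiments, the Bayes risk is the expectation under $l=1$ of
$$\min_{0\le t\le1}\sum_l\pi_l\mathcal L_l\,(t-T(\mu_l))^2 .$$
This is a continuous nonnegative function of the likelihood ratios. Fatou's lemma for convergence in law gives $\liminf R_n(M)/M^2\ge\rho-\varepsilon$. Letting $\varepsilon\to0$ completes the proof. ∎

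## References

Andrievskii, V. (2017). Polynomial approximation on a compact subset of the real line. arXiv:1712.07054.

Bernstein, S. N. (1938). Sur la meilleure approximation de $|x|^p$ par des polynômes de degrés très élevés. *Izv. Akad. Nauk SSSR Ser. Mat.* **2** 169–190.

Boas, R. P. (1954). *Entire Functions*. Academic Press, New York.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

Collier, O. and Comminges, L. (2019). Minimax optimal estimators for general additive functional estimation. arXiv:1908.11070.

Collier, O., Comminges, L. and Tsybakov, A. B. (2020). On estimation of nonsmooth functionals of sparse normal means. *Bernoulli* **26** 1989–2020.

Demailly, J.-P. (1992). Regularization of closed positive currents and intersection theory. *J. Algebraic Geom.* **1** 361–409.

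Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* **6** 135–170.

Han, Y., Jiao, J. and Mukherjee, R. (2020). On estimation of $L_r$-norms in Gaussian white noise models. *Probab. Theory Related Fields* **177** 1243–1294.

Hörmander, L. (1990). *An Introduction to Complex Analysis in Several Variables*, 3rd ed. North-Holland, Amsterdam.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge Univ. Press.

Revers, M. (2018). Extremal polynomials and entire functions of exponential type. arXiv:1801.05008.

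Totik, V. (2006). Metric properties of harmonic measures. *Mem. Amer. Math. Soc.* **184**.
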